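\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1)}}

\begin{document}

\title[Birth rates and interactions without genealogy]{Nonparametric inference of birth rates and interactions in a large population without genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}

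\begin{abstract}
We observe the ages in a population of about $N$ individuals over a period $[0,T]$, but not who gave birth to whom. The limiting McKendrick--Von Foerster equation determines neither the birth rate nor the competition kernel. We show that both can be recovered from the demographic noise. If the birth rate $b(t/T,a)$ has H\"older smoothness $\alpha$ in time, mortality is smoother and competition is known, consistent estimation is possible if and only if $N=o(T^{4\alpha+1})$. Near this threshold we find the minimax rate, which deteriorates as the population grows. If the rates do not depend on time and $T\le N\le T^\kappa$, we find the minimax rates for the birth rate and for an unknown bivariate competition kernel. They are those of regression with $T$ observations, whatever $N$. No ergodicity or stability of the nonlinear dynamics is assumed.
\end{abstract}

\maketitle
\tableofcontents

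\section{Introduction}

\subsection{Setting}
Consider a population of about $N$ individuals, watched during $[0,T]$. We see every birth, every death and the age $a_i(t)$ of everyone alive, but never the parent of a newborn. The data are thus the measures $Z_t=N^{-1}\sum_i\delta_{a_i(t)}$, $0\le t\le T$. An individual of age $a$ gives birth at rate $b(t/T,a)$ and dies at rate
$$\mu(t/T,a)+\int U(a,a')Z_t(da'),$$
where $U(a,a')$ is the pressure that age $a'$ exerts on age $a$. Over bounded periods and for large $N$, the process follows the nonlinear McKendrick--Von Foerster equation
\begin{equation}\label{pde}
\left\{\begin{array}{l}
\partial_tg+\partial_ag+\big(\mu(t/T,a)+\int U(a,a')g(t,a')da'\big)g=0,\\[1mm]
g(t,0)=\int b(t/T,a)g(t,a)da,
\end{array}\right.
\end{equation}
see Tran \cite{Tran}. We ask for which $(N,T)$ the functions $b$ and $U$ can be estimated, and how accurately.

\subsection{Motivation}
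Boumezoued, Hoffmann and Jeunesse \cite{BHJ} built a minimax theory for $g$ and $\mu$ when $U=0$ and $T$ is fixed. They regard $b$ as out of reach, since $b\mapsto g$ is not injective, and they propose the interacting model as the next one to study. The kernel $U$ meets the same obstacle. At an equilibrium, \eqref{pde} only sees one linear functional of $b$ and one of each $U(a,\cdot)$. Any further information has to come from the fluctuations of $Z$ around its limit.

Such information exists. When an individual of age $a$ dies, the total birth intensity, which is of order $N$, drops by $b(t/T,a)$. Comparing the numbers of births in windows of length $\Delta$ before and after this death gives a squared signal-to-noise ratio of order $\Delta/N$. There are about $NT$ deaths, which suggests an effective sample size $T\Delta$. The windows cannot be long, because an unknown trend in fertility also moves the birth counts. A trend of smoothness $\alpha$ becomes visible when $(\Delta/T)^\alpha$ exceeds $(N\Delta)^{-1/2}$. This leads to
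$$T\Delta=\big(T^{4\alpha+1}/N\big)^{1/(2\alpha+1)},$$
which \emph{decreases} with $N$. We prove that this count gives the exact limit of what can be done.

\subsection{Link with literature on birth rate and interaction inference}
Fan, Hamza, Klebaner and Zhong \cite{FHKZ} estimate piecewise constant rates that depend on age and population by inserting test functions in the limit equation. This requires the limit to identify the parameters. Fluctuations serve to estimate finitely many parameters in Delattre and Fournier \cite{DF} for Hawkes processes, and in Olay\'e {\it et al.} \cite{Olaye} for Bellman--Harris processes. We know of no earlier nonparametric rate for $b$ or $U$ in the present observation scheme.

For interacting diffusions, the interaction is estimated through the mean-field limit in \cite{DMH,BPZ,NPR}. The rates of \cite{LMT,WSL} concern many independent copies of a system of fixed size, under a coercivity condition on the design. Here there is one trajectory, the number of particles diverges, the kernel has no convolution structure, and coercivity has to be proved. The loss caused by a rough trend is related to the effect of an unknown mean on variance estimation \cite{WBCL}.

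\subsection{Results and organisation of the paper}
Section \ref{sec model} constructs the model and states the probabilistic and analytic results that we need. Our hypothesis on the long run is only that the population keeps a size of order $N$. The solutions of \eqref{pde} need not converge, and $Z$ need not stay close to any one of them.

Section \ref{sec inhom} treats time-dependent rates with a known kernel $U$. This includes the model of \cite{BHJ}. Theorems \ref{thm UB} and \ref{thm LB} give matching pointwise bounds for $b$ when $N\ge T^{4\alpha}$, and Corollary \ref{cor} gives the threshold $N=o(T^{4\alpha+1})$. The estimator correlates filtered birth and death counts. For the lower bound, we show that a random trend can imitate the feedback of the demographic noise on births.

Section \ref{sec hom} treats time-homogeneous rates, with $b,\mu,U$ all unknown. Theorems \ref{thm UB hom} and \ref{thm LB hom} identify the minimax rates in $L^2$ for $b$ and $U$. The difficulty is that the mean-field part of the design is $N^{1/2}$ times larger than the noise that carries the information, and could hide it. We rule this out by showing that, after a bounded time, all solutions of \eqref{pde} lie very close to one linear space of small dimension.

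The proofs are in Sections \ref{sec proofs model} and \ref{sec proofs stat}. Two auxiliary results are proved in the Appendix.

\section{The microscopic model and its large population limit}\label{sec model}

\subsection{Notation}

\subsubsection*{The function spaces}
As in life tables, the last age class is open. Functions of age are defined on $[0,1]$ and extended by $f(a)=f(1)$ for $a>1$. We write $|f|_2$ for the norm of $L^2([0,1])$ or $L^2([0,1]^2)$, and $|f|_{\Lip}$ for the sum of $|f|_\infty$ and the Lipschitz constant.

Let $k$ be the largest integer smaller than $\alpha$. The ball $\cH^\alpha_L$ consists of the functions on $[0,1]$ whose derivatives of order $0,\dots,k$ are bounded by $L$, the last one being $(\alpha-k)$-H\"older with constant $L$. A function on $[0,1]^2$ belongs to $\cH^{\alpha,\beta}_L$ if its sections in the first and second variable belong to $\cH^\alpha_L$ and $\cH^\beta_L$ respectively. We set
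$$s(\alpha,\beta)=(\alpha^{-1}+\beta^{-1})^{-1}.$$

\subsubsection*{The random measures}
For a measure $z$ on $\R_+$, let $\la z,f\ra=\int fdz$ and $Uz(a)=\la z,U(a,\cdot)\ra$. If $z\ge0$, its mass is $|z|$. We call $z$ a configuration if $Nz$ is a finite point measure. The norm of $L^p(\PP)$ is $\|\cdot\|_p$.

We fix $0<\epsilon\le1/2$ and $L\ge4$, and set $\cK=\{z\ge0:\epsilon\le|z|\le L\}$. The constants $c,C$ and those implied by $\lesssim$ may depend on fixed quantities such as $\epsilon$, $L$ and the smoothness indices. They never depend on $N$, $T$, the initial condition or the particular rates.

\subsection{Construction of the model}
Write $b_t=b(t/T,\cdot)$, $\mu_t=\mu(t/T,\cdot)$ and $m_t(\cdot,z)=\mu_t+Uz$. The process $Z$ is obtained by thinning Poisson measures \cite{Tran}. We denote its filtration by $(\mathcal F_t)$. Let $\Lambda(dt)$ count the births, and let $\Gamma(dt,da)$ count the deaths with their ages. Both are functions of the data. Their compensated versions are
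$$\widetilde\Lambda(dt)=\Lambda(dt)-N\la Z_t,b_t\ra dt,\qquad\widetilde\Gamma(dt,da)=\Gamma(dt,da)-Nm_t(a,Z_t)Z_t(da)dt,$$
and they are orthogonal. If $f_t(a)$ is bounded, and Lipschitz along the characteristics with derivative $Df=(\partial_t+\partial_a)f$, then
\begin{equation}\label{sde}
\begin{split}
d\la Z_t,f_t\ra={}&\big(\la Z_t,Df_t-f_tm_t(\cdot,Z_t)\ra+f_t(0)\la Z_t,b_t\ra\big)dt\\
&+N^{-1}\Big(f_t(0)\widetilde\Lambda(dt)-\int f_t(a)\widetilde\Gamma(dt,da)\Big).
\end{split}
\end{equation}
This applies to $f_s=f(\cdot+t-s)$ for any bounded $f$, with $Df_s=0$.

The limit flow $\xi$, started at time $t_0$ from a finite measure, solves \eqref{sde} without the martingale terms. Put $B(t)=\la\xi_t,b_t\ra$ and $m(t,a)=m_t(a,\xi_t)$. On the ages $a<t-t_0$, the measure $\xi_t$ has the density
\begin{equation}\label{charac}
g(t,a)=B(t-a)\exp\Big(-\int_0^am(t-a+u,u)du\Big).
\end{equation}

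\begin{assumption}\label{H}
\begin{enumerate}
\item[(i)] The functions $b,\mu,U$ are $L$-Lipschitz in each variable, with $\epsilon\le b,\mu\le L$ and $0\le U\le L$.
\item[(ii)] We have $\PP(Z_t\in\cK\text{ for every }t\le T)\ge1-T^{-1}$.
\end{enumerate}
\end{assumption}

Under (i), if $\xi_{t_0}\in\cK$ and $t-t_0$ is bounded, then $|\xi_t|$, $B$, $m$ and $g$ are bounded above and away from zero. Condition (ii) expresses that $N$ is the size of the population. For $U=0$ it requires births and deaths to be nearly balanced. With competition it holds for viable populations, in the following sense.

\begin{prop}\label{prop persist}
Work under Assumption \ref{H} (i). Suppose that $U\ge c>0$, and that $v'-\mu_tv+v(0)b_t\ge cv$ for all $t$, for some Lipschitz function $v\ge c$. If $|Z_0|$ lies in a fixed compact subset of $(0,\infty)$, then after decreasing $\epsilon$ and increasing $L$, Assumption \ref{H} (ii) holds for large $N$ and $1\le T\le N$.
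\end{prop}

For time-homogeneous rates with a positive Malthusian parameter, Fisher's reproductive value is such a function $v$.

\subsection{The model over bounded periods}
We compare $Z$ with its limit only over bounded periods, restarting $\xi$ from the current state each time. Let $\eta_t=N^{1/2}(Z_t-\xi_t)$. Assumption \ref{H} (i) is in force in the four statements below.

\begin{prop}[Fluctuations]\label{prop fluct}
Fix $\tau>0$ and $p\ge2$. If $Z$ and $\xi$ start at time $t_0$ from the same configuration in $\cK$, then for $t_0\le t\le t_0+\tau$,
$$\|\la\eta_t,f\ra\|_p\lesssim|f|_\infty,\qquad\big\||U\eta_t|_\infty\big\|_p+\Big\|\sup_{t_0\le s\le t}|\la\eta_s,1\ra|\Big\|_p\lesssim1.$$
\end{prop}

The next two results concern the limit flow, which forgets the roughness of its initial condition.

\begin{prop}[Regularity in time]\label{prop flat}
Let $\alpha\ge1$, $b\in\cH_L^{\alpha,1}$ and $\mu\in\cH_L^{\alpha+1/2,2}$. Let $T^{-1}\le\Delta\le T^{-1/2}$ and $\rho=(\Delta/T)^\alpha$. There are integers $\tau,q\ge1$, depending only on $\alpha$, such that the following holds on $[t_0,t_0+\Delta]$ whenever $\xi_{t_0-\tau}\in\cK$.
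\begin{enumerate}
\item[(i)] The function $B$ is within $C\rho$ of a polynomial of degree at most $q$.
\item[(ii)] If $\phi$ is supported in $(0,1)$, then $t\mapsto\la\xi_t,\phi\mu_t\ra$ is within
$$C\rho\Big(\Delta^2|\phi'|_{\Lip}+(\Delta/T)^{1/2}\int|\phi|\Big)$$
of such a polynomial.
\end{enumerate}
\end{prop}

\begin{prop}[Low rank]\label{prop rank}
Let the rates be time-homogeneous, and let $\varpi>0$. There is $\tau\ge2$ and, for every $N$, a linear space $V$ of signed measures with $\dim V\lesssim N^\varpi$, such that the following holds. For every $\xi_0\in\cK$ and $t\in[\tau,2\tau]$, some $v\in V$ satisfies $|\la\xi_t-v,f\ra|\le N^{-2}|f|_\infty$ for all $f$.
\end{prop}

The particle system, in contrast, explores every direction.

\begin{prop}[Small-ball estimate]\label{prop ball}
Let the rates be time-homogeneous, and fix $\tau\ge2$. Let $Z$ start from a configuration in $\cK$. There is $c>0$ such that, for large $N$, whenever $\theta_0^2+|f|_2^2=1$ and $|f|_\infty^2\le N$,
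$$\PP\Big(N\int_\tau^{2\tau}\big(\theta_0+\la Z_t,f\ra\big)^2dt\ge c\Big)\ge c.$$
\end{prop}

\section{Nonparametric estimation of a time-dependent birth rate}\label{sec inhom}

Fix $\alpha,\beta\ge1$, a point $(x_0,a_0)\in(0,1)^2$ and a known kernel $U$. Let $\Theta_U$ be the set of rates and initial laws that satisfy Assumption \ref{H}, with
$$b\in\cH_L^{\alpha,\beta},\qquad\mu\in\cH_L^{\alpha+1/2,2}.$$
With $s=s(\alpha,\beta)$, define
\begin{equation}\label{def n}
n=\min\Big\{T^{1/3},\Big(\frac{T^{4\alpha+1}}N\Big)^{1/(2\alpha+1)}\Big\},\qquad r=\max(n,1)^{-s/(2s+1)}.
\end{equation}

\subsection{Construction of the estimator}
Let $\Delta=n/T$, $h_1=r^{1/\alpha}$ and $h_2=r^{1/\beta}$. We use the blocks $(t_k,t_{k+1}]\subset[0,T]$, with $t_k=k\Delta$, such that $|t_k/T-x_0|\le h_1$.

\subsubsection*{Local polynomials}
Let $P_k(a)$ be the vector of the monomials
$$\Big(\frac{t_k/T-x_0}{h_1}\Big)^i\Big(\frac{a-a_0}{h_2}\Big)^j,\qquad0\le i<\alpha,\quad0\le j<\beta,$$
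the constant coming first. Set $\phi_k(a)=h_2^{-1}\big(1-(a-a_0)^2/h_2^2\big)_+^2P_k(a)$.

\subsubsection*{Filtered counts}
Take $q$ from Proposition \ref{prop flat}. Let $\psi$ be the Legendre polynomial of degree $q+2$ on $[0,1]$ and $\Psi(u)=\int_0^u\psi$, normalised by $\int_0^1\Psi^2=1$. Both are orthogonal to the polynomials of degree at most $q$. Write $\psi_k(t)=\psi((t-t_k)/\Delta)$, and likewise $\Psi_k$. With time integrals taken over the $k$-th block, define
\begin{align*}
X_k&=N^{-1/2}\int\Psi_k(t)\Big(\int\phi_k(a)\Gamma(dt,da)-N\la Z_t,\phi_kUZ_t\ra dt\Big),\\
Y_k&=N^{-1/2}\int\psi_k(t)\Lambda(dt),\\
A_k&=(N\Delta)^{-1}\iint\Psi_k(t)^2\phi_k(a)P_k(a)^\top\Gamma(dt,da).
\end{align*}
The estimator $\widehat b(x_0,a_0)$ is the first coordinate of
$$\Big(\sum_kA_k\Big)^{-1}\sum_k\Delta^{-2}X_kY_k,$$
truncated to $[0,L]$. It is set to $0$ if the matrix is singular.

\subsection{Upper and lower bounds}

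\begin{thm}\label{thm UB}
For $1\le T\le N$, we have
$$\sup_{\Theta_U}\E\big[\big(\widehat b(x_0,a_0)-b(x_0,a_0)\big)^2\big]^{1/2}\lesssim r.$$
\end{thm}

\begin{thm}\label{thm LB}
Let $U$ be a constant in $[0,1]$. For large $N$ and every $T\ge1$ with $N\ge T^{4\alpha}$,
$$\inf_F\sup_{\Theta_U}\E\big[|F-b(x_0,a_0)|\big]\gtrsim r=\min\Big\{1,\Big(\frac N{T^{4\alpha+1}}\Big)^{\frac s{(2\alpha+1)(2s+1)}}\Big\},$$
where $F$ ranges over all estimators. This remains true if $\mu$ and the initial law are known and suitably chosen.
\end{thm}

\begin{cor}\label{cor}
Let $U$ be a constant in $[0,1]$, and let $N\to\infty$ with $1\le T\le N$. A uniformly consistent estimator of $b(x_0,a_0)$ over $\Theta_U$ exists if and only if $N=o(T^{4\alpha+1})$.
\end{cor}

Indeed, this condition gives $r\to0$. If it fails, then along a subsequence $N\ge T^{4\alpha}$ and $r$ stays away from zero.

Let us comment on these results. {\bf 1)} For fixed $T$, Theorem \ref{thm LB} confirms the observation of \cite{BHJ} at the level of the particle system. The obstruction disappears as soon as $T\gg N^{1/(4\alpha+1)}$. {\bf 2)} For $T^{4\alpha}\le N\le T^{4\alpha+1}$, the minimax risk grows as a power of $N$. {\bf 3)} For $N<T^{4\alpha}$ we obtain a polynomial rate, but we do not claim that it is optimal. Nor do we determine the threshold when mortality is rougher than assumed here.

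\section{Minimax estimation of the birth rate and the interaction kernel}\label{sec hom}

The rates are now time-homogeneous, and $U$ is unknown. Fix $\beta,\gamma,\delta>1$. Let $\Theta$ be the set of rates and initial laws that satisfy Assumption \ref{H}, with
$$b\in\cH_L^\beta,\qquad\mu\in\cH_L^\gamma,\qquad U\in\cH_L^{\gamma,\delta}.$$
Define
$$r_b=T^{-\beta/(2\beta+1)},\qquad r_U=T^{-s(\gamma,\delta)/(2s(\gamma,\delta)+1)}.$$

\subsection{Construction of the estimators}

\subsubsection*{A penalised regression}
Fix an integer $\ell\ge\max(\beta,\gamma,\delta)$. Let $S_j$ be the space of piecewise polynomials of degree less than $\ell$ on the dyadic intervals of length $2^{-j}$ of $[0,1]$. Let $\Pi_j$ be the orthogonal projection on $S_j$, with $\Pi_{-1}=0$. Choose $2^{J_*}\asymp N^{5/6}$ and set $\HH=\R\times S_{J_*}$. For $\theta=(\theta_0,f)\in\HH$, write $\theta(z)=\theta_0+\la z,f\ra$ and $\|\theta\|^2=\theta_0^2+|f|_2^2$. Given a level $J$, put
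$$\pen(\theta)=\lambda_0\theta_0^2+\sum_{j=0}^{J_*}\lambda_j|(\Pi_j-\Pi_{j-1})f|_2^2,\qquad\lambda_j=\begin{cases}4^{(\ell+1)(j-J)},&j\le J,\\4^{j-J},&j>J.\end{cases}$$
For an observed process $Y$, let $\widehat\theta_J(Y)$ minimise over $\HH$ the criterion
$$N\int_{T/2}^T\theta(Z_t)^2dt-2N\int_{T/2}^T\theta(Z_{t-})dY_t+T\pen(\theta).$$

\subsubsection*{Estimation of $b$}
Take $dY_t=N^{-1}\Lambda(dt)$ and $2^J\asymp r_b^{-1/\beta}$. Then $\widehat b$ is the second component of $\widehat\theta_J(Y)$.

\subsubsection*{Estimation of $\mu$ and $U$}
Take $2^J\asymp r_U^{-1/\delta}$ and $2^{J'}\asymp r_U^{-1/\gamma}$. Let $\phi$ range over an orthonormal basis of $S_{J'}$. Define weights $w_t^\phi\in S_{J_*}$ by
$$\la Z_{t-},w_t^\phi f\ra=\int_0^1\phi f\quad\text{for every }f\in S_{J_*},$$
with $w_t^\phi=0$ if this system is singular. Let $dY^\phi_t=N^{-1}\int w_t^\phi(a)\Gamma(dt,da)$ and $(\widehat\mu_\phi,\widehat U_\phi)=\widehat\theta_J(Y^\phi)$. We set
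$$\widehat\mu(a)=\sum_\phi\widehat\mu_\phi\phi(a),\qquad\widehat U(a,a')=\sum_\phi\phi(a)\widehat U_\phi(a').$$
The three estimators are finally truncated to $[0,L]$.

\subsection{Minimax optimality}

\begin{thm}\label{thm UB hom}
Fix $\kappa\ge1$. For $1\le T\le N\le T^\kappa$, we have
$$\sup_\Theta\E\big[|\widehat b-b|_2^2\big]\lesssim r_b^2,\qquad\sup_\Theta\E\big[|\widehat U-U|_2^2+|\widehat\mu-\mu|_2^2\big]\lesssim r_U^2.$$
\end{thm}

\begin{thm}\label{thm LB hom}
For large $N$ and $1\le T\le N$, we have
$$\inf_F\sup_\Theta\E\big[|F-b|_2\big]\gtrsim r_b,\qquad\inf_F\sup_\Theta\E\big[|F-U|_2\big]\gtrsim r_U.$$
\end{thm}

Let us comment again. {\bf 1)} The data contain about $NT$ events, but for $b$ and $U$ they are worth $T$ observations. {\bf 2)} The interaction may be strong, and it has no symmetry or structure beyond smoothness. Nothing is assumed about the number or the stability of the equilibria. {\bf 3)} The estimators use the smoothness indices. We do not address adaptation, and we do not claim that the bound for $\mu$ alone is optimal.

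\section{Proofs of Section \ref{sec model}}\label{sec proofs model}

We use two classical facts about jump processes. The first is the Burkholder--Rosenthal inequality: for $p\ge2$, a martingale $M$ starting from $0$ with jumps bounded by $j$ satisfies $\|\sup|M|\|_p\lesssim\|\la M\ra\|_{p/2}^{1/2}+j$. The second follows from Girsanov's theorem \cite[Ch.~III]{JS} and the bound $x\log(x/y)-x+y\le(x-y)^2/y$. Consider two laws with the same initial condition, total birth intensities $NB_t,NB'_t$ and individual death rates $m_t,m'_t$. Up to a bounded stopping time $\sigma$, the Kullback--Leibler divergence of the first from the second is at most
\begin{equation}\label{KL}
N\,\E\int_0^\sigma\Big(\frac{(B_t-B_t')^2}{B_t'}+\Big\la Z_t,\frac{(m_t-m_t')^2}{m_t'}\Big\ra\Big)dt,
\end{equation}
the expectation being under the first law.

\subsection{Proof of Proposition \ref{prop fluct}}
Take $t_0=0$. Let $C_0$ bound $|\xi_t|$ on $[0,\tau]$, and let $\sigma$ be the first time that $|Z_t|>2C_0$. By \eqref{sde} with $f_s=f(\cdot+t-s)$,
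$$\la\eta_t,f\ra=\int_0^t\big(f_s(0)\la\eta_s,b_s\ra-\la\eta_s,f_sm(s,\cdot)\ra-\la Z_s,f_sU\eta_s\ra\big)ds+M_t,$$
where the martingale $M$ satisfies $\|\sup_{s\le t\wedge\sigma}|M_s|\|_p\lesssim|f|_\infty$. For every signed measure $\nu$,
\begin{equation}\label{supU}
|U\nu|_\infty\le|\la\nu,U(0,\cdot)\ra|+\int_0^1|\la\nu,\partial_aU(a,\cdot)\ra|da.
\end{equation}
Therefore $e(t)=\sup_{s\le t,\,|f|_\infty\le1}\|\la\eta_s,f\ra\one_{s<\sigma}\|_p$ satisfies $e(t)\lesssim1+\int_0^te$, and $e(\tau)\lesssim1$ by Gr\"onwall's lemma.

With $f=1$, the same identity bounds $\sup_{t\le\sigma\wedge\tau}|\la\eta_t,1\ra|$ in every $L^p$. Hence $\PP(\sigma\le\tau)$ decays faster than any power of $N$. By comparison with a Yule process, $\sup_{t\le\tau}|Z_t|$ is bounded in every $L^p$. The Cauchy--Schwarz inequality thus removes the stopping, and \eqref{supU} gives the bound on $U\eta_t$. \qed

\subsection{Proof of Proposition \ref{prop flat}}
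Note that $\rho\ge\Delta^{3\alpha}$ and $(\Delta/T)^{\alpha+1/2}\le\Delta\rho$.

\step1 Call a bounded function of time \emph{$\omega$-flat} if, on each interval of length $\Delta$, it is within $O(\omega)$ of a polynomial whose degree is bounded in terms of $\alpha$. One may use its orthogonal projection on the polynomials of that degree, which is linear and bounded for $|\cdot|_\infty$. Flatness is preserved by products and by averages of translates. A primitive of an $\omega$-flat function is $\Delta\omega$-flat. If $\omega\ge\Delta^{3\alpha+1}$, the exponential of a Lipschitz $\omega$-flat function is $\omega$-flat, by a Taylor expansion of order $\lceil3\alpha\rceil$.

Let $H(\omega)$ be the statement that $\la\xi_t,f\ra$ is $\omega$-flat, uniformly over $|f|_{\Lip}\le1$. Suppose that $H(\omega)$ holds, that $|f_t|_{\Lip}\lesssim1$, and that $t\mapsto f_t(a)$ is $\omega'$-flat uniformly in $a$. Then $\la\xi_t,f_t\ra$ is $(\omega+\omega')$-flat. Indeed, the projection of $f_t$ in time is a polynomial whose coefficients are uniformly Lipschitz in age.

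\step2 For Lipschitz $f$,
\begin{equation}\label{weak}
\tfrac d{dt}\la\xi_t,f\ra=\la\xi_t,f'\ra+f(0)B(t)-\la\xi_t,fm(t,\cdot)\ra,
\end{equation}
so $H(\Delta)$ holds from the start and $m$ is Lipschitz. Suppose that $H(\omega)$ holds after some time, with $\omega\ge\Delta\rho$. Then $B$ is $(\omega+\rho)$-flat and $m(\cdot,a)$ is $\omega$-flat. One time unit later, by \eqref{charac}, the functions $g(\cdot,a)$, $a<1$, are $(\omega+\rho)$-flat. So is the mass $|\xi_t|-\int_0^1g(t,a)da$ of the last age class. Hence the right-hand side of \eqref{weak} is $(\omega+\rho)$-flat, which gives $H(\Delta(\omega+\rho))$. After $\tau=\lceil3\alpha\rceil$ iterations we reach $H(\Delta\rho)$, and (i) follows.

\step3 If $f(0)=0$ and $|f|_{\Lip}+|f'|_{\Lip}\le1$, the right-hand side of \eqref{weak} is now $\Delta\rho$-flat, so $\la\xi_t,f\ra$ is $\Delta^2\rho$-flat. Replace $\mu_t$ by its projection in time. This changes $\la\xi_t,\phi\mu_t\ra$ by $O((\Delta/T)^{\alpha+1/2}\int|\phi|)$, since $g$ is bounded. The coefficients of the projection have Lipschitz derivatives in age. Applying the last bound to their products with $\phi$ proves (ii). \qed

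\subsection{Proof of Proposition \ref{prop rank}}
Say that a bounded set $K$ in a Banach space has \emph{order $p$} if, for all $p'>p$ and $\omega\in(0,1)$, it lies within $\omega$ of a subspace of dimension at most $C_{p'}\omega^{-p'}$. Order $p$ is preserved by bounded linear maps and by finite Cartesian products. Bounded sets of Lipschitz functions on a rectangle have order $2$ for $|\cdot|_\infty$, by interpolation on a grid. In what follows, the constants obtained depend only on the constants given.

\step1 \emph{In a commutative Banach algebra, products and exponentials preserve order $p$.} This is a special case of a theorem of Li and Zhang \cite{LZ}, who sharpened a result of Cohen and DeVore \cite{CD}. We include the short dyadic argument, to make the uniformity visible.

Fix $p'>p$. Every $x\in K$ is a sum $\sum_{k\ge0}x_k$ with $\|x_k\|\le C2^{-k}$, where $x_k$ lies in a fixed space of dimension at most $C2^{kp'}$. Expand $e^x$ over the words $w=(k_1,\dots,k_i)$, and let $|w|=k_1+\dots+k_i$. The term $x_{k_1}\cdots x_{k_i}/i!$ has norm at most $a_w=C^i2^{-|w|}/i!$. It lies in a fixed space of dimension at most $d_w=C^i2^{p'|w|}$. Summing geometric series, we find
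$$\sum_wd_wa_w^{p''}<\infty\ \text{ for }p''>p',\qquad\sum_wa_w^\varsigma<\infty\ \text{ for }0<\varsigma<1.$$
Keeping the words with $a_w>\omega$ gives a space of dimension $O(\omega^{-p''})$ and an error $O(\omega^{1-\varsigma})$. This proves the claim for $e^x$. The words of length two give it for $x^2$, and polarisation gives it for products.

\step2 \emph{Let $\mathcal L$ be a bounded linear map into the Lipschitz functions on a rectangle. If $K$ has order $p$, then $\mathcal LK$ has order $(1/p+1/2)^{-1}$ for $|\cdot|_\infty$.} Indeed, write $x=v+x'$, with $\|x'\|\le\omega$ and $v$ in a space of dimension $O(\omega^{-p'})$. Interpolating $\mathcal Lx'$ on a grid of about $\omega^{-p'}$ points leaves an error $O(\omega^{1+p'/2})$.

\step3 Choose an integer $k\ge1$ with $4/(k+1)<\varpi$, and put $\tau=2k+1$. Let $C_0$ bound $|\xi_t|$ for $t\le2\tau$ and $\xi_0\in\cK$. Consider all the solutions with initial mass at most $C_0$. Let $K_i$ be the set of the associated triples $(B,m,|\xi|)$, restricted to $[2i,2k+2]\times[0,1]$. We show that $K_i$ has order $2/(i+1)$ for $i\le k$. For $i=0$ this follows from \eqref{weak}.

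Assume the claim for $i$. Let $w(t)=|\xi_t|-\int_0^1g(t,a)da$ and $t_0=2i+1$. By \eqref{charac} and Step 1, the functions $g$, $w$, $mg$ and $m(\cdot,1)w$, restricted to $t\ge t_0$ and $a\le1$, range over sets of order $2/(i+1)$. For $t\ge t_0+1$,
\begin{align*}
\la\xi_t,f\ra=f(1)|\xi_{t_0}|+\int_{t_0}^t\Big(&f(t-s)B(s)-f(1)m(s,1)w(s)\\
&-\int_0^1f(a+t-s)(mg)(s,a)da\Big)ds.
\end{align*}
Take $f=b$, $f=U(a',\cdot)$ and $f=1$. The right-hand side defines a bounded linear map from $(|\xi_{t_0}|,B,m(\cdot,1)w,mg)$ into the Lipschitz functions of $(t,a')$. Step 2 gives the claim for $i+1$.

In particular, the pairs $(g(\tau,\cdot),w(\tau))$ form a set of order $2/(k+1)$. They determine $\la\xi_\tau,f\ra$ linearly. For $\xi_0\in\cK$ and $t\in[\tau,2\tau]$, the measure $\xi_t$ is the value at time $\tau$ of the solution started from $\xi_{t-\tau}$, whose mass is at most $C_0$. It remains to take $\omega\asymp N^{-2}$. \qed

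\subsection{Proof of Proposition \ref{prop ball}}
We compare $\PP$ with a decoupled law, a device used for diffusions in \cite{DMH}. Under $\Q$, births form a Poisson process of intensity $NB(t)$, and individuals die independently at rate $m(t,a)$. Then $\E_\Q[Z_t]=\xi_t$. Proposition \ref{prop fluct} holds under $\Q$, with the same proof and fewer drift terms.

\step1 Write $W_t=N^{1/2}(\theta_0+\la Z_t,f\ra)$ for $t\in[\tau,2\tau]$. Under $\Q$, the ages below $2$ form a Poisson process of intensity $Ng\ge cN$, independent of the other ages. Hence
$$\E_\Q[W_t^2]\gtrsim N(\theta_0+\la\xi_t,f\ra)^2+|f|_2^2+f(1)^2\gtrsim1,$$
where we used $\la\xi_t,f\ra^2\lesssim|f|_2^2+f(1)^2$. The centred part of $W_t$ is a sum of independent centred variables and of a compensated Poisson integral. The variables and the integrand are bounded by $2|f|_\infty N^{-1/2}\le2$. Thus
$$\E_\Q[W_t^4]\lesssim\E_\Q[W_t^2]^2+\E_\Q[W_t^2]\lesssim\E_\Q[W_t^2]^2.$$
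By Minkowski's inequality, $X=\int_\tau^{2\tau}W_t^2dt$ satisfies $\E_\Q[X^2]\lesssim\E_\Q[X]^2$. The Paley--Zygmund inequality gives $\Q(X\ge c)\ge2c$ for some $c>0$.

\step2 Let $[c_0,C_0]$ contain $|\xi_t|$ for $t\le2\tau$, and let $\sigma$ be the exit time of $|Z_t|$ from $[c_0/2,2C_0]$. By Proposition \ref{prop fluct}, the event $E=\{X\ge c,\ \sigma>2\tau\}$ has $\Q(E)\ge c$ for large $N$. By \eqref{KL}, the divergence of $\Q$ from $\PP$ up to $\sigma\wedge2\tau$ is at most a constant times
$$\int_0^{2\tau}\E_\Q\big[\la\eta_t,b\ra^2+|U\eta_t|_\infty^2\big]dt\lesssim1.$$
The data processing inequality yields $\Q(E)\log(1/\PP(E))\le C+\log2$. Hence $\PP(E)$ is bounded below. \qed

\section{Proofs of Sections \ref{sec inhom} and \ref{sec hom}}\label{sec proofs stat}

\subsection{Proof of Theorem \ref{thm UB}}
The loss is bounded, so we may assume that $n$ is large. With $\rho=(\Delta/T)^\alpha$, the definitions and $N\ge T\ge n^3$ give
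\begin{equation}\label{relations}
N\Delta\rho^2\le1,\quad nh_1h_2=r^{-2},\quad h_1,h_2\ge n^{-1/3},\quad\Delta\le h_2^3/n,\quad N\Delta h_2\ge1.
\end{equation}
The number of blocks is $K\asymp Th_1/\Delta\ge r^{-2}$. For the $k$-th block, we restart $\xi$ from $Z_{t_k-\tau}$, with $\tau$ given by Proposition \ref{prop flat}. Every quantity attached to this block is implicitly multiplied by $\one\{Z_{t_k-\tau}\in\cK\}$. This changes the estimator with probability at most $T^{-1}\le r^2$.

\step1 We first isolate the martingale parts of $X_k$ and $Y_k$. If $f$ is Lipschitz in $(t,a)$, then \eqref{sde} and Proposition \ref{prop fluct} give
\begin{equation}\label{deta}
d\la\eta_t,f_t\ra=\mathsf d_tdt+N^{-1/2}\Big(f_t(0)\widetilde\Lambda(dt)-\int f_t\,\widetilde\Gamma(dt,da)\Big),\qquad\|\mathsf d_t\|_4\lesssim|f|_{\Lip}.
\end{equation}
By definition of the compensated measures,
\begin{align*}
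X_k&=N^{-1/2}\iint\Psi_k\phi_k\,d\widetilde\Gamma+\int\Psi_k\la\eta_t,\phi_k\mu_t\ra dt+x_k,\\
Y_k&=N^{-1/2}\int\psi_k\,d\widetilde\Lambda+\int\psi_k\la\eta_t,b_t\ra dt+y_k,
\end{align*}
where $x_k=N^{1/2}\int\Psi_k\la\xi_t,\phi_k\mu_t\ra dt$ and $y_k=N^{1/2}\int\psi_kB\,dt$ are $\mathcal F_{t_k}$-measurable. Proposition \ref{prop flat} and \eqref{relations} give
$$|y_k|\lesssim\Delta^{1/2},\qquad|x_k|\lesssim\Delta^{3/2}\big(\Delta h_2^{-3}+n^{-1/2}\big)\lesssim\Delta^{3/2}r.$$
Let $\Phi(u)=\int_0^u\Psi$. Both $\Phi$ and $\Psi$ vanish at $0$ and $1$. We integrate the middle terms by parts, using \eqref{deta} and $\phi_k(0)=0$. We obtain $X_k=X_k^\circ+R_k$ and $Y_k=Y_k^\circ+y_k+R_k'$, with
\begin{align*}
X_k^\circ&=N^{-1/2}\iint(\Psi_k+\Delta\Phi_k\mu_t)\phi_k\,d\widetilde\Gamma,\\
Y_k^\circ&=N^{-1/2}\int\big(\psi_k-\Delta\Psi_kb_t(0)\big)d\widetilde\Lambda+\Delta N^{-1/2}\iint\Psi_kb_t\,d\widetilde\Gamma,
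\end{align*}
and
$$\|R_k\|_4\lesssim\Delta^2h_2^{-2}+\Delta^{3/2}r\lesssim\Delta^{3/2}r,\qquad\|R_k'\|_4\lesssim\Delta^2.$$
Since $g$ is bounded and $N^{-1/2}\le h_2$, Proposition \ref{prop fluct} gives $\|\la Z_t,|\phi_k|^i\ra\|_p\lesssim h_2^{1-i}$ for $i=1,2$ and all $p$. The Burkholder--Rosenthal inequality and $N\Delta h_2\ge1$ then yield
\begin{equation}\label{sizes}
\|X_k^\circ\|_4\lesssim(\Delta/h_2)^{1/2},\qquad\|Y_k^\circ\|_4\lesssim\Delta^{1/2},\qquad\|A_k\|_2\lesssim1.
\end{equation}
It follows that $\Delta^{-2}\|X_kY_k-X_k^\circ(Y_k^\circ+y_k)\|_2\lesssim r+(\Delta/h_2)^{1/2}\lesssim r$.

\step2 Project $b$ on polynomials in each variable in turn. This gives a bounded deterministic vector $\theta$ such that $|b_t-P_k^\top\theta|\lesssim r$ for every $k$, for $t$ in the $k$-th block and on the support of $\phi_k$. Its first coordinate is $b(x_0,a_0)+O(r)$. Set
$$W_k=\Delta^{-2}X_k^\circ(Y_k^\circ+y_k)-A_k\theta.$$
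Since $\widetilde\Lambda$ and $\widetilde\Gamma$ are orthogonal, $\E[W_k|\mathcal F_{t_k}]$ is the conditional expectation of
$$\Delta^{-1}\int\Big\la Z_t,\phi_k\,m_t(\cdot,Z_t)\Big(\Psi_k^2(b_t-P_k^\top\theta)+\Delta\Phi_k\Psi_k\mu_tb_t\Big)\Big\ra dt.$$
Its $L^2$ norm is $O(r+\Delta)=O(r)$. By \eqref{sizes}, the martingale differences $W_k-\E[W_k|\mathcal F_{t_k}]$ have second moments $O(\Delta^{-2}h_2^{-1})$. Their average therefore has second moment $O((nh_1h_2)^{-1})=O(r^2)$. Together with Step 1, this proves
\begin{equation}\label{score}
\Big\|K^{-1}\sum_k\big(\Delta^{-2}X_kY_k-A_k\theta\big)\Big\|_2\lesssim r.
\end{equation}

\step3 Let $\overline A_k=\Delta^{-1}\int\Psi_k^2\la\xi_t,\phi_kP_k^\top m(t,\cdot)\ra dt$. The difference $A_k-\overline A_k$ is the sum of a martingale difference that is bounded in $L^2$ and of a term of $L^2$ norm $O(N^{-1/2}h_2^{-1})$. Hence $\|K^{-1}\sum_k(A_k-\overline A_k)\|_2\lesssim r$.

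On the event of Assumption \ref{H} (ii), we have $\overline A_k\ge c\int\phi_kP_k^\top da$ as symmetric matrices, because $gm\ge c$. The average of these integrals is a Riemann sum that converges to a fixed positive definite matrix. By Chebyshev's inequality, the smallest eigenvalue of $K^{-1}\sum_kA_k$ is bounded below, outside an event of probability $O(r^2)$. The theorem follows from \eqref{score}. \qed

\subsection{Proof of Theorem \ref{thm LB}}

\subsubsection*{Preliminaries}
We perturb a model whose rates do not depend on age. Let $\zeta$ be a continuous function that vanishes on $(-\infty,0]$, with $|\zeta|_\infty+\int_0^T|\zeta|\le1/20$. Let $\pi_t$ be the probability measure with density
$$\pi(t,a)=\big(2+\zeta(t-a)\big)\exp\Big(-\int_{t-a}^t(2+\zeta)\Big).$$
The initial population consists of $N$ independent ages with law $\pi_0$. For $u_0\in[0,1]$, consider the rates
\begin{equation}\label{family}
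b_t=2+\zeta(t)+f_t-\la\pi_t,f_t\ra,\qquad\mu=2-u_0,\qquad U=u_0+u,
\end{equation}
in one of the two following cases:
\begin{enumerate}
\item[(a)] $u=0$ and $N\ge T^4$;
\item[(b)] $\zeta=0$, $u_0=1$, $u\pi_0=0$ and $N\ge T$.
\end{enumerate}
Put $y_t=|Z_t|-1$, $\nu_t=Z_t-|Z_t|\pi_t$ and $\sigma=\inf\{t:|y_t|\ge1/2\}$.

\begin{lem}\label{lem stab}
Suppose that $\omega=|f|_\infty+|u|_\infty+|\partial_au|_\infty$ is below a small absolute constant. For large $N$, we have $\PP(\sigma\le T)\le1/(8T)$ and
$$\sup_{t\le T}\|\la\nu_t,\phi\ra\one_{t<\sigma}\|_6\lesssim N^{-1/2}|\phi|_\infty.$$
\end{lem}

\begin{proof}
Write $\widetilde\phi_t=\phi_t-\la\pi_t,\phi_t\ra$. We have $\frac d{dt}\la\pi_t,\phi_t\ra=\la\pi_t,D\phi_t\ra+(2+\zeta)\widetilde\phi_t(0)$. The birth flux is $(2+\zeta)|Z_t|+\la\nu_t,f_t\ra$, and the death rate is $2+u_0y_t+u\nu_t$. Thus \eqref{sde} gives
\begin{equation}\label{dnu}
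\begin{split}
d\la\nu_t,\phi_t\ra={}&\big(\la\nu_t,D\phi_t-(2+u_0y_t)\phi_t\ra+\widetilde\phi_t(0)\la\nu_t,f_t\ra-\la Z_t,\widetilde\phi_t\,u\nu_t\ra\big)dt\\
&+N^{-1}\Big(\widetilde\phi_t(0)\widetilde\Lambda(dt)-\int\widetilde\phi_t\,\widetilde\Gamma(dt,da)\Big).
\end{split}
\end{equation}
Let $\bar e\le3$ be the supremum in the statement, taken also over $|\phi|_\infty\le1$. Let $R_t=|\la\nu_t,f_t\ra|+|u\nu_t|_\infty$. By \eqref{supU}, $\|R_t\one_{t<\sigma}\|_6\le\omega\bar e$. Apply \eqref{dnu} to $\phi_s=e^{-2(t-s)}\phi(\cdot+t-s)$, for which $D\phi_s=2\phi_s$. The initial term and the stopped martingale are $O(N^{-1/2})$ in $L^6$, uniformly in $t$. We get
$$\bar e\le CN^{-1/2}+\tfrac14\bar e+C\omega\bar e,$$
and so $\bar e\lesssim N^{-1/2}$.

Up to $\sigma$ we have $dy_t=-u_0|Z_t|y_tdt+dV_t$, where $dV_t=(\zeta|Z_t|+O(R_t))dt+dM_t$ and $M$ is the martingale part of $|Z_t|$. Solving this equation and integrating by parts gives $|y_t|\le2\sup_{s\le t}|V_s|$. In case (a), this bound is at most $3/20$ plus a term of $L^6$ norm $O(TN^{-1/2})$. Hence $\PP(\sigma\le T)\lesssim N^{-3/2}$. In case (b), the damping rate is at least $1/2$. So $|y_t|$ is at most a constant times the largest oscillation of $V$ on the intervals $[k,k+1]\cap[0,\sigma\wedge T]$. Each oscillation is $O(N^{-1/2})$ in $L^6$, whence $\PP(\sigma\le T)\lesssim TN^{-3}$.
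\end{proof}

In particular, Assumption \ref{H} (ii) holds for these models.

\subsubsection*{Completion of the proof}
We are in case (a), with $u_0=U$. Since $N\ge T^{4\alpha}$, the minimum in \eqref{def n} is attained by the second term. With $\Delta,h_1,h_2,\rho$ as before,
\begin{equation}\label{relations2}
N\Delta\rho^2=1,\qquad nh_1h_2r^2\le1,\qquad N^{-1/2}\le\Delta\le h_2^3,\qquad Th_1\ge1,
\end{equation}
and $\Delta\to0$ uniformly as $N\to\infty$.

\step1 We define two priors. Let $G$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For independent variables $\vartheta_k$, uniform on $[-1,1]$, set
$$\zeta(t)=c_1\rho\sum_{k\ge0}\vartheta_kG\Big(\frac{t-t_k}\Delta\Big)e^{-(t-t_k)}.$$
Then $|\zeta|_\infty\lesssim c_1\rho/\Delta\le c_1/T$, and $|\zeta^{(j)}|_\infty\lesssim c_1\rho\Delta^{-j}$ for $j\ge1$. By interpolation, $x\mapsto\zeta(Tx)$ has $\alpha$-H\"older norm $O(c_1)$. We fix $c_1$ small.

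Let $0\le\chi\le1$ be smooth, with $\chi(0)=1$ and a small fixed support, and put
$$f_t(a)=c_2r\,\chi\Big(\frac{t/T-x_0}{h_1}\Big)\chi\Big(\frac{a-a_0}{h_2}\Big).$$
The support is chosen so that $f$ vanishes outside $(0,T)\times(0,1)$ and $\la\pi_t,f_t\ra\le c_2r/2$. Under prior $0$ we take $b_t=2+\zeta(t)$. Under prior $1$ we take $b_t$ as in \eqref{family}.

The functions $x\mapsto\pi(Tx,a)$, $a\le1$, have bounded $\alpha$-H\"older norms. Hence both priors are carried by $\Theta_U$ when $c_2$ is small. Moreover $\|\zeta(Tx_0)\|_2\lesssim\rho\Delta^{-1/2}\le\Delta^{1/2}/T=o(r)$. So, up to terms that are $o(r)$ in probability, $b(x_0,a_0)$ equals $2$ under prior $0$ and is at least $2+c_2r/2$ under prior $1$. It suffices to prove that the two marginal laws of $Z$ are within $1/2$ in total variation.

\step2 We work under prior $1$. The birth intensity is $N|Z_t|(2+\zeta(t)+F_t)$, with $F_t=\la\nu_t,f_t\ra/|Z_t|$. Let
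$$\varkappa_k=\sup_{t_k\le t\le t_{k+1}\wedge T}\big\|\big(F_t-e^{-(t-t_k)}F_{t_k}\big)\one_{t<\sigma}\big\|_2.$$
Apply \eqref{dnu} with $\phi=f$ and Lemma \ref{lem stab}, conditionally on $\zeta$. Over one block, the drift contributes $O(c_2r\Delta h_2^{-1}N^{-1/2})$ in $L^2$. The stopped martingale has variance $O(c_2^2r^2\Delta h_2/N)$, since $|\widetilde f_t(0)|\lesssim c_2rh_2$ and
$$\E\big[\la Z_t,f_t^2\ra\one_{t<\sigma}\big]\lesssim c_2^2r^2(h_2+N^{-1/2}).$$
The increments of $|Z_t|$ are $O(\Delta)$ in $L^4$. Thus the factors $1/|Z_t|$ and $e^{-(t-t_k)}$ add $O(c_2r\Delta N^{-1/2})$. By \eqref{relations2}, $\varkappa_k^2\lesssim c_2^2r^2\Delta h_2/N$. Only $O(Th_1/\Delta)$ of the $\varkappa_k$ are nonzero, so that
\begin{equation}\label{sumkappa}
N\Delta\sum_k\varkappa_k^2\lesssim c_2^2r^2nh_1h_2\le c_2^2.
\end{equation}

\step3 We now absorb $F$ into the trend, one block at a time. Define recursively
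$$\vartheta_k'=\vartheta_k+v_k(1-\vartheta_k^2),\qquad v_k=\frac{E_{t_k}}{c_1\rho},\qquad E_t=F_t+\zeta(t)-\zeta'(t),$$
where $\zeta'$ denotes the function built from the $\vartheta_k'$ in the same way as $\zeta$ from the $\vartheta_k$. Let $\sigma'$ be the first $t_k$ such that $|E_{t_k}|>c_1\rho/4$, and set $v_k=0$ instead when $t_k\ge\sigma\wedge\sigma'$.

The variable $v_k$ depends only on $(Z_t)_{t\le t_k}$ and $(\vartheta_j)_{j<k}$, and $\vartheta_k$ is independent of these. For $|v|\le1/4$, the map $\vartheta\mapsto\vartheta+v(1-\vartheta^2)$ is a diffeomorphism of $[-1,1]$. Hence $(Z,\vartheta)$ and $(Z,\vartheta')$ generate the same filtration, the $k$-th variable being revealed at time $t_k$.

If $t_k<\sigma\wedge\sigma'$ and $t_k\le t\le t_{k+1}$, then
$$E_t=F_t-e^{-(t-t_k)}F_{t_k}+e^{-(t-t_k)}\Big(1-(1-\vartheta_k^2)G\Big(\frac{t-t_k}\Delta\Big)\Big)E_{t_k}.$$
At $t=t_{k+1}$, the large bracket equals $\vartheta_k^2$, whose $L^2$ norm is $5^{-1/2}$. The numbers $d_k=\|E_{t_k}\one\{t_k<\sigma,\,t_k\le\sigma'\}\|_2$, for $t_k\le T$, therefore satisfy $d_0=0$ and $d_{k+1}\le\varkappa_k+5^{-1/2}d_k$. Hence $\sum d_k^2\lesssim\sum\varkappa_k^2$. Using \eqref{sumkappa} and $\rho^{-2}=N\Delta$, we get
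\begin{equation}\label{costs}
N\,\E\int_0^{\sigma\wedge\sigma'\wedge T}E_t^2dt+\sum_k\frac{d_k^2}{c_1^2\rho^2}\lesssim c_2^2.
\end{equation}

\step4 Compare the law of $(Z,\vartheta')$ under prior $1$ with the law of $(Z,\vartheta)$ under prior $0$, up to $\sigma\wedge\sigma'\wedge T$. The death rates agree, and the birth intensities differ by $N|Z_t|E_t$. Given the past, the divergence of the law of $\vartheta_k'$ from the uniform law is
$$-\tfrac12\int_{-1}^1\log(1-2v_k\vartheta)d\vartheta\lesssim v_k^2.$$
By the chain rule, \eqref{KL} and \eqref{costs}, the total divergence is $O(c_2^2)$. By \eqref{costs} and Chebyshev's inequality, $\PP(\sigma'\le T,\,\sigma'<\sigma)\lesssim c_2^2$. With Pinsker's inequality and Lemma \ref{lem stab}, the total variation distance between the unstopped laws is at most $Cc_2+1/8$. This is less than $1/2$ for small $c_2$, and it bounds the distance between the marginal laws of $Z$. \qed

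\subsection{Proof of Theorem \ref{thm UB hom}}

\subsubsection*{Preliminaries}
We may assume that $T$ is large. In both regressions, $T^{c}\le2^J\lesssim T^{1/3}$ for some $c>0$. Take $\tau$ and $V$ from Proposition \ref{prop rank}, with $\varpi$ so small that $(1+\dim V)\log N\lesssim2^J$. This is where $N\le T^\kappa$ is needed.

Call $z$ \emph{regular} if $|z|\le C$ and $\la z,f^2\ra\ge c|f|_2^2$ for all $f\in S_{J_*}$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem reg}
The constants $c,C$ can be chosen so that, starting from any configuration in $\cK$, the probability that $Z_{t-}$ is regular for all $t\in[\tau,2\tau]$ is $1-O(N^{-2})$.
\end{lem}

Time integrals now run over $[T/2,T]$. For $t\in[(k+1)\tau,(k+2)\tau)$, we restart $\xi$ from $Z_{k\tau}$, and we set $\eta_t=0$ if $Z_{k\tau}\notin\cK$. Let $\iota_t$ be the predictable indicator that $Z_{k\tau}\in\cK$ and that $Z_{t-}$ is regular. Let $\Omega_0$ be the event that $Z$ stays in $\cK$ and that $\iota=1$ on $[T/2,T]$. Then $\PP(\Omega_0^c)\lesssim T^{-1}$. We introduce the quadratic forms
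$$\cG(\theta)=N\int\iota_t\,\theta(Z_t)^2dt,\qquad\mathcal P(\theta)=T\pen(\theta),$$
and identify them with symmetric operators on $\HH$. Crude bounds give $\cG\le N^C\mathcal P$.

\begin{lem}\label{lem gram}
We have $\E[\log\det(I+\mathcal P^{-1}\cG)]\lesssim2^J$. Moreover, with probability $1-O(T^{-1})$,
\begin{equation}\label{coercive}
\cG(\theta)+\mathcal P(\theta)\ge cT\|\theta\|^2\quad\text{for every }\theta\in\HH.
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1)} The space $S_j\ominus S_{j-1}$ has an orthonormal basis $(e_{jk})_k$ of $O(2^j)$ localised functions, with $|\sum_k|e_{jk}||_\infty\lesssim2^{j/2}$. The sum $\sum_k\la\eta_t,e_{jk}\ra^2$ is the average of $\la\eta_t,\sum_k\pm e_{jk}\ra^2$ over all signs. By Proposition \ref{prop fluct}, for every $p$,
\begin{equation}\label{Gj}
G_j=\int\sum_k\la\eta_t,e_{jk}\ra^2dt\quad\text{satisfies}\quad\|G_j\|_p\lesssim T2^j.
\end{equation}
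Let $\HH_0$ consist of the pairs $(0,f)$ such that $\la v,f\ra=0$ for all $v\in V$. Its codimension is at most $1+\dim V$. On $S_{J_*}$ we have $|f|_\infty\lesssim N^{1/2}|f|_2$. So Proposition \ref{prop rank} gives, on $\HH_0$,
\begin{equation}\label{dom}
\cG(\theta)\le\cG'(\theta):=2\int\la\eta_t,f\ra^2dt+|f|_2^2.
\end{equation}
By the Courant--Fischer formula,
$$\log\det(I+\mathcal P^{-1}\cG)\le C(1+\dim V)\log N+\log\det(I+\mathcal P^{-1}\cG').$$
By Hadamard's inequality, Jensen's inequality and \eqref{Gj}, the last term has expectation at most $C\sum_j2^j\log(1+C/\lambda_j)\lesssim2^J$.

\step2 It suffices to prove \eqref{coercive} on $\mathcal S=\{\|\theta\|=1,\ \pen(\theta)\le1\}$. We first reduce $\mathcal S$ to a finite set. Let $2^{J_1}\asymp T^{3/4}$ and $\HH_1=\HH_0\cap\{\Pi_{J_1}f=0\}$. By \eqref{dom} and the Cauchy--Schwarz inequality, $\cG\le(2R+T^{-1})\mathcal P$ on $\HH_1$, where
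$$R=T^{-1}\sum_{j>J_1}G_j/\lambda_j,\qquad\|R\|_{24}\lesssim4^J2^{-J_1}\lesssim T^{-1/12}.$$
Thus $R\le T^{-1/24}$ with probability $1-O(T^{-1})$.

Project $\mathcal S$ on the $\pen$-orthogonal complement of $\HH_1$, which has dimension $O(T^{3/4})$. Choose a maximal subset $\mathcal N\subset\mathcal S$ whose projections are $N^{-C'}$-separated for the norm $\pen^{1/2}$, with $C'$ large. This set is deterministic, and $\log|\mathcal N|\lesssim T^{3/4}\log N=o(T)$. Every $\theta\in\mathcal S$ can be written as $\theta'+\theta^{(1)}+\theta^{(2)}$, with
$$\theta'\in\mathcal N,\qquad\theta^{(1)}\in\HH_1,\qquad\pen(\theta^{(1)})\le4,\qquad\cG(\theta^{(2)})\le1.$$
When $R\le T^{-1/24}$, it follows that $\cG(\theta)^{1/2}\ge\cG(\theta')^{1/2}-o(T^{1/2})$, uniformly on $\mathcal S$.

\step3 On $\mathcal N$ we use the block small-ball method of Simchowitz {\it et al.} \cite{SMTJR}. For $(\theta_0,f)\in\mathcal S$,
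$$|f|_\infty\lesssim\sum_j2^{j/2}\min(1,\lambda_j^{-1/2})\lesssim2^{J/2},$$
so Proposition \ref{prop ball} applies. Fix $\theta'\in\mathcal N$. Call an interval $[2k\tau,(2k+2)\tau]\subset[T/2,T]$ a success if $Z_{2k\tau}\notin\cK$, or if the integral of $N\theta'(Z_t)^2$ over it is at least $c$. Given the past, each interval is a success with probability at least $c$. By Azuma's inequality, there are at least $c'T$ successes, except with probability $e^{-c''T}$. On $\Omega_0$ this gives $\cG(\theta')\ge cc'T$. A union bound over $\mathcal N$ completes the proof.
\end{proof}

\subsubsection*{Completion of the proof}
Let $\Omega_1\subset\Omega_0$ be the event on which \eqref{coercive} also holds. The losses are bounded, so its complement contributes $O(T^{-1})$ to the risks.

\step1 Suppose that, when $\iota_t=1$,
$$dY_t=\big(\theta^\star(Z_t)+\varepsilon_t\big)dt+dM_t,\qquad d\la M\ra_t\lesssim N^{-1}dt,$$
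with $\theta^\star\in\HH$ deterministic and $M$ a martingale. Let $x_t\in\HH$ represent the linear form $\theta\mapsto\theta(Z_{t-})$. Put $\mathcal A=\cG+\mathcal P$ and $\Sigma=N\int\iota_tx_tdM_t$. On $\Omega_0$, the normal equations read
$$\mathcal A\big(\widehat\theta_J(Y)-\theta^\star\big)=-\mathcal P\theta^\star+N\int\iota_tx_t\varepsilon_tdt+\Sigma.$$
By the Cauchy--Schwarz inequality, the quadratic form $\mathcal A$ evaluated at $\widehat\theta_J(Y)-\theta^\star$ is at most
$$3\Big(T\pen(\theta^\star)+N\int\iota_t\varepsilon_t^2dt+\Sigma^\top\mathcal A^{-1}\Sigma\Big).$$
We bound the last term in the manner of Lai and Wei \cite{LW}. Let $\Sigma_t,\mathcal A_t$ be the same objects with the integrals stopped at $t$. The process $\mathcal A_t^{-1}$ is continuous and nonincreasing, and $d\la\Sigma\ra_t\le Cd\mathcal A_t$. It\^o's formula gives
$$\E[\Sigma^\top\mathcal A^{-1}\Sigma]\le C\,\E\int\mathrm{tr}(\mathcal A_t^{-1}d\mathcal A_t)=C\,\E[\log\det(I+\mathcal P^{-1}\cG)].$$
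With Lemma \ref{lem gram}, we conclude that
\begin{equation}\label{oracle}
\E\big[\|\widehat\theta_J(Y)-\theta^\star\|^2\one_{\Omega_1}\big]\lesssim\pen(\theta^\star)+\frac NT\E\int\iota_t\varepsilon_t^2dt+\frac{2^J}T.
\end{equation}

\step2 For $f\in\cH_L^\lambda$ with $1<\lambda\le\ell$, we have $|f-\Pi_jf|_\infty\lesssim2^{-j\lambda}$. We shall also use
\begin{equation}\label{approx}
\sum_j\lambda_j4^{-j\lambda}\lesssim4^{-J\lambda},\qquad N4^{-J_*\lambda}\lesssim4^{-i\lambda}\ \text{ if }2^i\lesssim T^{1/3}.
\end{equation}
The second bound holds because $2^{J_*-i}\gtrsim N^{1/2}$. For births, take $\theta^\star=(0,\Pi_{J_*}b)$ and $\varepsilon_t=\la Z_t,b-\Pi_{J_*}b\ra$. By \eqref{oracle} and \eqref{approx}, the risk of $\widehat b$ is $O(4^{-J\beta}+2^J/T)=O(r_b^2)$.

\step3 For deaths, suppose that $z=Z_{t-}$ is regular, and write $w=w_t^\phi$ and $m=\mu+Uz$. From $\la z,w^2\ra=\int\phi w\le|w|_2\lesssim\la z,w^2\ra^{1/2}$ we get $\la z,w^2\ra\lesssim1$. This is the required bound on the bracket.

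Let $Q$ be the orthogonal projection of $L^2(z)$ on $S_{J_*}$. The drift of $Y^\phi$ is $\la z,wm\ra=\int\phi\,Qm$. By regularity, $|Qf|_2\lesssim|f|_\infty$. Therefore
$$|Qm-m|_2\lesssim|m-\Pi_{J_*}m|_\infty\lesssim2^{-J_*\gamma}.$$
Let $U_\phi=\int_0^1\phi(a)U(a,\cdot)da$. Step 1 applies with
$$\theta_\phi^\star=\Big(\int\phi\mu,\ \Pi_{J_*}U_\phi\Big),\qquad\varepsilon_t^\phi=\int\phi\,(Qm-m)+\la z,U_\phi-\Pi_{J_*}U_\phi\ra.$$
Bessel's inequality in the variable $a$ and \eqref{approx} give
$$\sum_\phi\pen(\theta_\phi^\star)\lesssim4^{-J\delta},\qquad N\sum_\phi(\varepsilon_t^\phi)^2\lesssim4^{-J'\gamma}+4^{-J\delta}.$$
We sum \eqref{oracle} over the $O(2^{J'})$ functions $\phi$ and add the projection errors. The joint risk of $\widehat\mu$ and $\widehat U$ is $O(4^{-J'\gamma}+4^{-J\delta}+2^{J+J'}/T)=O(r_U^2)$. \qed

\subsection{Proof of Theorem \ref{thm LB hom}}
We use \eqref{family} in case (b), where $\pi_t(da)=2e^{-2a}da$ for all $t$. The reference model is $f=u=0$. Let $\chi\ne0$ be smooth and supported in $(0,1)$, with $\int\chi=0$.

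For $U$, take $f=0$, $k_1=8\lceil r_U^{-1/\gamma}\rceil$ and $k_2=\lceil r_U^{-1/\delta}\rceil$. For $\omega\in\{0,1\}^{k_1\times k_2}$, set $u(a,a')=\sum_{0\le i<k_1}\chi_i(a)u_i(a')$, where
$$\chi_i(a)=\chi(k_1a-i),\qquad u_i(a')=c_2r_U\,e^{2a'}\sum_{0\le j<k_2}\omega_{ij}\chi(k_2a'-j).$$
Then $u\pi_0=0$. For small $c_2$, Lemma \ref{lem stab} applies and these models belong to $\Theta$. The $\chi_i$ have disjoint supports. By \eqref{KL}, the divergence from the reference model up to $\sigma\wedge T$ is at most a constant times
\begin{align*}
N\int_0^T\sum_i\E\big[\la Z_t,\chi_i^2\ra\la\nu_t,u_i\ra^2\one_{t<\sigma}\big]dt&\lesssim c_2^2Tr_U^2\,k_1\big(k_1^{-1}+N^{-1/2}\big)\\
&\lesssim c_2^2k_1k_2.
\end{align*}
Here we used the Cauchy--Schwarz inequality, Lemma \ref{lem stab} and $k_1\lesssim N^{1/3}$.

The Varshamov--Gilbert bound provides at least $2^{k_1k_2/8}$ such kernels, at $L^2$ distance $\gtrsim c_2r_U$ from each other and from the reference. For small $c_2$, Fano's method \cite[Lemma 2.9 and Theorem 2.5]{Tsy} applies to the stopped process. It shows that, in one of these models, any estimator errs by at least half of that distance with probability at least $1/2$. Since $\PP(\sigma\le T)\le1/8$, the same holds for the full observation with probability at least $3/8$.

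For $b$, take $u=0$, $k=8\lceil r_b^{-1/\beta}\rceil$ and $f(a)=c_2r_b\,e^{2a}\sum_{0\le j<k}\omega_j\chi(ka-j)$. The divergence is at most a constant times
$$N\int_0^T\E[\la\nu_t,f\ra^2\one_{t<\sigma}]dt\lesssim c_2^2Tr_b^2\lesssim c_2^2k,$$
and we conclude in the same way. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{prop persist}}
The quantity $y(t)=\la\xi_t,v\ra$ is comparable to $|\xi_t|$. By \eqref{weak} and the hypotheses,
$$y(c-Cy)\le y'\le y(C-c'y)$$
for some $c',C>0$. Choose $y_-$ small and $y_+$ large, so that $[y_-,y_+]$ contains $\la Z_0,v\ra$. The flow keeps $y$ in this interval, and after one time unit brings it into a fixed compact subset of the interior.

The proof of Proposition \ref{prop fluct} applies to any compact range of initial masses. We use it with $p=6$. Starting from $\la Z_k,v\ra\in[y_-,y_+]$, with probability $1-O(N^{-3})$, the same holds at time $k+1$ and the mass stays in a fixed compact subset of $(0,\infty)$ in between. A union bound over $k\le T$ leaves a probability $O(TN^{-3})$, which is at most $T^{-1}$ for large $N$. \qed

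\subsection{Proof of Lemma \ref{lem reg}}
By Proposition \ref{prop fluct}, $|Z_t|$ stays in a fixed interval $[c_0,C_0]$ on $[0,2\tau]$ with probability $1-O(N^{-2})$. On this event, the birth intensity is at least $\epsilon c_0N$, and the death rates are at most $\bar m=L(1+C_0)$.

Realise the births as the points $(t,x)$ of a unit Poisson measure that satisfy $x\le N\la Z_{t-},b\ra$. Attach to each point an independent Poisson measure, from which the age at death is obtained by thinning. Retain the points with $x\le\epsilon c_0N$ whose attached measure has no point in $[0,1]\times[0,\bar m]$. Their dates form a Poisson process of rate $cN$. On the event above, each of them is the birth of an individual who reaches age $1$.

By equivalence of norms on polynomials, there is an integer $k=k(\ell)$ with the following property. If $[0,1]$ is cut into intervals $I$ of length $h=2^{-J_*}/k$, then $h\sum_I\inf_If^2\ge\frac12|f|_2^2$ for all $f\in S_{J_*}$. Now cut the time axis into cells of length $h/3$. By Chernoff's bound, every cell in $[0,2\tau]$ holds at least $c'Nh$ retained points, except with probability $O(Ne^{-c''N^{1/6}})$. For $t\in[\tau,2\tau]$, the interior of each interval $t-I$ contains a cell. Hence $Z_{t-}(I)\ge c'h$ for every $I$, and $Z_{t-}$ is regular. \qed

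\end{document}
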